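\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the nonlinear stationary phase theorem]{A short proof of the nonlinear stationary phase theorem for oscillatory Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider oscillatory Riemann-Hilbert problems of AKNS type whose phase is not analytic and has finitely many stationary points of arbitrary orders. Their long-time asymptotics were found by Do, who extended work of Deift-Zhou and Varzugin by real variable methods. We give a short proof of Do's theorem within the $\dbar$ method of McLaughlin and Miller. One formula extends the phase off the real line. It leads to a matrix with exactly the required jump, and one Neumann series makes this matrix analytic. The proof needs less regularity, removes a size restriction at stationary points of order three or more, and improves the error term.
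\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inverse scattering for the AKNS hierarchy leads to the following Riemann-Hilbert problem (RHP), see \cite{BC}. One seeks a $2\times2$ matrix function $M$, analytic on $\C\setminus\R$, whose restrictions $M_\pm$ to the half planes $\C_\pm$ satisfy
\begin{equation}\label{RHP}
M_\pm-I\in H_2(\C_\pm),\qquad M_+=M_-J\quad\text{a.e. on }\R .
\end{equation}
Here $H_2$ is the Hardy space, boundary values are non-tangential, and
\begin{equation}\label{jump}
J(x,t)=\begin{pmatrix}1+p(x)q(x)&p(x)e^{-it\theta(x)}\\ q(x)e^{it\theta(x)}&1\end{pmatrix}.
\end{equation}
The reflection coefficients $p,q$ come from the initial data, and the real phase $\theta$ comes from the equation. The solution of the equation is read off from the \emph{potentials}
\begin{equation}\label{potentials}
u(t)=\lim_{z\to\infty}zM_{12}(z),\qquad v(t)=\lim_{z\to\infty}zM_{21}(z),
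\end{equation}
where $z\to\infty$ non-tangentially. The problem is to describe $u$ and $v$ as $t\to\infty$.

For the NLS equation the leading term was found by Zakharov and Manakov \cite{ZM}, and Its \cite{Its} traced it to a model problem at the stationary point of $\theta$. The nonlinear steepest descent method of Deift and Zhou \cite{DZ} gives rigorous proofs when $\theta$ is analytic. Varzugin \cite{V} treated non-analytic phases with stationary points of first order, and Do \cite{Do} allowed stationary points of all orders. Do's proof is a chain of reductions: localization, reduction of the phase, separation of the stationary points, and deformation of the contour. These rest on $L^p$ estimates for Hardy projections of oscillatory functions (later refined in \cite{DG}) and on resolvent bounds for Beals-Coifman operators. The model problems are then solved case by case, one of them through the theory of the Painlev\'e II equation.

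Another approach to non-analytic data is the $\dbar$ steepest descent method of McLaughlin and Miller \cite{MM1,MM2}, which replaces singular integrals by area integrals and handles phases with two Lipschitz derivatives. It was applied to the defocusing NLS equation in \cite{DM,DMM}. Wang and Ma \cite{WM} applied it to (\ref{RHP}, \ref{jump}) with $q=-\overline p$ and polynomial $\theta$. They pass to a mixed $\dbar$-RHP, whose Riemann-Hilbert part is again treated by localization, phase reduction and separation. We know of no proof other than Do's that covers the general case.

The purpose of this paper is to prove the general case by a direct $\dbar$ argument. There are no intermediate RHPs, resolvent bounds for singular integral operators, deformed contours or special functions. All orders of stationary points and both signs of $pq$ are treated together.

We make the following assumptions.

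\medskip
(A) $\theta$ is real valued and continuously differentiable, and
$$\theta'=g\,\Pi,\qquad \Pi(x)=\prod_{j=1}^N(x-\lambda_j)^{k_j}.$$
Here $N\ge0$, the $\lambda_j$ are distinct real numbers, and the $k_j$ are positive integers. The function $g$ has no zeros and is locally absolutely continuous, with $g'\in L^m_{loc}(\R)$ for some $1<m\le2$.

(B) $p$ and $q$ belong to the Sobolev space $H^1(\R)$, and $1+pq>0$.

(C) (Decay.) Outside some bounded interval we have $a\in L^2$ and $a/\theta'\in L^1$, where
$$a=|p'|+|q'|+(|p|+|q|)(1+|g'/g|).$$

\medskip
The size of the error will depend on exponents $\gamma_j\in(0,1)$ such that
\begin{equation}\label{gamma}
\int_{\lambda_j-r}^{\lambda_j+r}\big(|p'|+|q'|+|g'|\big)\,dx=O(r^{\gamma_j}),\qquad 0<r\le1 .
\end{equation}
This is not a further assumption, since $\gamma_j=1-1/m$ always works by H\"older's inequality. Let $D_\pm=\{x:\pm\theta'(x)>0\}$, and put
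$$b_j=\lim_{x\to\lambda_j}\frac{\theta(x)-\theta(\lambda_j)}{(x-\lambda_j)^{k_j+1}}\ne0,\qquad
\nu_j=-\frac1{2\pi}\ln\big[1+p(\lambda_j)q(\lambda_j)\big].$$
Let $\epsilon_j=0$ if $k_j$ is even and $\epsilon_j=\sgn b_j$ if $k_j$ is odd.

\begin{theorem}\label{main}
Assume (A), (B), (C). For all large $t$ the RHP (\ref{RHP}, \ref{jump}) has exactly one solution, and the limits (\ref{potentials}) exist. As $t\to\infty$ the following hold.

(i) If $N=0$ then $u(t),v(t)=O(t^{-1})$. Any higher power of decay holds under stronger assumptions on $p,q,\theta$, which are stated in Proposition~\ref{faster}.

(ii) If $N\ge1$ then
\begin{align*}
u(t)&=\sum_{j=1}^N\Big[U_j\,p(\lambda_j)\,t^{-\frac1{k_j+1}}e^{-i\tau_j}+O\big(t^{-\frac{1+\gamma_j}{k_j+1}}\big)\Big],\\
v(t)&=\sum_{j=1}^N\Big[V_j\,q(\lambda_j)\,t^{-\frac1{k_j+1}}e^{i\tau_j}+O\big(t^{-\frac{1+\gamma_j}{k_j+1}}\big)\Big],
\end{align*}
where $U_j=-\overline{V_j}$ depends only on $k_j$, $b_j$ and $p(\lambda_j)q(\lambda_j)$, and
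$$\tau_j=t\theta(\lambda_j)+\alpha_j\ln t-2\omega_j,\qquad \alpha_j=\frac{2\epsilon_j\nu_j}{k_j+1}.$$
The real number $\omega_j$ is defined in Lemma~\ref{deltalemma}. It is given by
\begin{equation}\label{omega}
\omega_j=\frac1{2\pi}\int_{D_-}\ln|\lambda_j-s|\,d\ln[1+pq](s)+\sum_{l\ne j}\epsilon_l\nu_l\ln|\lambda_j-\lambda_l|
\end{equation}
whenever this improper integral converges, which is the case if $x\ln(1+pq)\in L^2$.
\end{theorem}

\noindent\emph{Notes:} 1. Theorem~\ref{main} contains \cite[Theorem 1.1]{Do}, with $d_j=\gamma_j/(k_j+1)$ in the notation used there. Let us check this. Do assumes (B), together with an unspecified $\theta$-dependent decay of $p,q$ and their derivatives, of which (C) is an explicit form. His other hypotheses include the following.
\begin{itemize}
\item $\theta$ is $C^1$ and has, piecewise, three locally integrable derivatives. (We understand integrability up to the finitely many break points, which is how the hypothesis is used in the proof of \cite[Lemma 5.1]{Do}.)
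\item The stationary points $\lambda_j$ have finite orders $k_j$, and $\theta^{(k_j+1)}(x)=\theta^{(k_j+1)}(\lambda_j)+O(|x-\lambda_j|^{\beta_j})$, where we may take $0<\beta_j\le1$.
\item $p$ and $q$ have two $L^2$ derivatives near each $\lambda_j$.
\end{itemize}
By the first of these, $g=\theta'/\Pi$ is locally Lipschitz away from the stationary points. Near $\lambda_j$, translate so that $\lambda_j=0$ and drop the index. Integration gives
$$\theta'=(k+1)bx^k+O(|x|^{k+\beta}),\qquad \theta''=(k+1)kbx^{k-1}+O(|x|^{k-1+\beta}).$$
So $x^{-k}\theta'$ has a nonzero limit at $0$, and its derivative is $O(|x|^{\beta-1})$. This proves (A). Since $p',q'$ are bounded near $\lambda_j$, (\ref{gamma}) holds for every $\gamma_j<\beta_j$.

2. The remaining hypotheses of \cite{Do} are not needed. These are additional derivatives of $\theta,p,q$ in several cases, and the restriction $p(\lambda_j)q(\lambda_j)<1$ when $k_j\ge3$.

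3. If all $\beta_j=1$, we may take any $d_j<\frac1{k_j+1}$. In \cite{Do} this range is obtained for $N=1$, and the range $d_j<\frac1{2(k_j+1)}$ for $N>1$.

4. If $\theta$ is a polynomial of degree at least two, then (C) follows from (B) and we may take $\gamma_j=\frac12$. For a fixed quadratic phase this gives the error $O(t^{-3/4})$ of \cite{DM,DMM}.

\subsection{Notational conventions}\

1. We write $z=x+iy$, $\dbar=\frac12(\partial_x+i\partial_y)$ and $\sigma_3=\operatorname{diag}(1,-1)$. For a matrix, $|\cdot|$ is the operator norm and $*$ is the adjoint. Double integrals are taken with respect to area, and logarithms are principal.

2. Always $t\ge1$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $t$ or $z$. The same holds for the small positive constant $c$, which may be decreased finitely many times.

3. Fix $r_0\in(0,1]$ smaller than half the distance between any two stationary points. Let $B_j$ be the disc $|z-\lambda_j|<r_0$, and let $B=\bigcup B_j$. Put
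$$\rho(x)=\min(1,|x-\lambda_1|,\dots,|x-\lambda_N|),$$
$$h_j=t^{-\frac1{k_j+1}},\qquad h=\max_j h_j,\qquad \eta=t^{-1}+\sum_j h_j^{1+\gamma_j},$$
with $h=0$ if $N=0$. Thus $\eta$ is the size of the error in Theorem~\ref{main}, and $h^2\le\eta$.

4. The Cauchy transforms on the line and in the plane are
$$Cf(z)=\frac1{2\pi i}\int_\R\frac{f(s)}{s-z}\,ds,\qquad Tf(z)=\frac1\pi\iint_\C\frac{f(\zeta)}{z-\zeta}.$$
We use the following textbook facts. If $f\in L^2(\R)$ then $Cf\in H_2(\C_\pm)$ and $(Cf)_+-(Cf)_-=f$. The only common boundary value of $H_2(\C_+)$ and $H_2(\C_-)$ is $0$. We have $\dbar Tf=f$ in the sense of distributions for $f\in L^1(\C)$, and $T\dbar\phi=\phi$ for $\phi\in C_c^\infty(\C)$. A continuous function with $\dbar f=0$ is analytic (Weyl's lemma). Finally, by mollification, the Leibniz rule for $\dbar$ holds for continuous functions whose $\dbar$ derivatives are locally integrable.

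\section{Outline of the proof of Theorem~\ref{main}}

A solution of (\ref{RHP}) has to have the right jump and has to be analytic. We construct a matrix $Y$ that has the first property exactly and the second approximately. Section~\ref{dbarsection} shows that if $E=(\dbar Y)Y^{-1}$ is small, then a Neumann series corrects $Y$ to the solution, and $u,v$ are the off-diagonal entries of $-\frac1\pi\iint E$ up to $O(\eta)$.

In Section~\ref{factorsection} we write down a matrix $G$ with jump $J$. Its $\dbar$ derivative is small except near the stationary points, where it is close to that of a model with constant $p,q$ and a monomial phase. In Section~\ref{reductionsection} we multiply $G$ in each disc $B_j$ by the factor that makes the model analytic, and cut this factor off smoothly. The result is $Y$, and the leading terms of $u,v$ come from the derivatives of the cutoffs. The model problem is solved in Section~\ref{modelsection} by the Fredholm alternative.

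Most of the ingredients are known. The scalar function $\delta$ and the triangular factorizations are those of Deift and Zhou \cite{DZ}. Non-analytic extension followed by a small-norm $\dbar$ problem is the method of \cite{MM1,MM2}. Extending $p,q$ as constants along vertical lines, and estimates like Lemmas~\ref{area} and \ref{deltalemma}, follow \cite{DM,DMM}. The use of local models in fixed discs is standard, see \cite{DKMVZ}. The positivity argument in Section~\ref{modelsection} is Zhou's vanishing lemma \cite{Z}, which is often used for model problems (for instance in \cite{DKMVZ,CIK}), and passing from a jump to a smooth $\dbar$ equation is a classical device for holomorphic vector bundles. The rescaling of $(p,q)$ and the symmetries of the model appear in \cite[Section 10]{Do}. Our contribution is the extension (\ref{Theta}) of the phase, and an arrangement of the proof in which the single estimate (\ref{Ebound}) replaces all the reductions of \cite{Do}.

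\section{A $\dbar$ formulation for RHPs}\label{dbarsection}

All negligible terms will be bounded by the function
$$W(z)=\tilde a(x)\,e^{-ct|y\theta'(x)|}\,1_{\{|y|\le\rho(x)\}},\qquad
\tilde a(x)=a(x)+\sum_j|x-\lambda_j|^{\gamma_j-1}1_{B_j}(x).$$

\begin{lemma}\label{area}
For every fixed $c>0$ the following hold.

(i) $\iint W\lesssim\eta$.

(ii) $\iint W(\zeta)|z-\zeta|^{-1}\le\Phi_t(x)$, where $\Phi_t\to0$ in $L^2(\R)$ and uniformly as $t\to\infty$.

(iii) If $|f|\lesssim W$ then $Tf$ is continuous on $\C$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\min(\rho(x),|t\theta'(x)|^{-1})$, so that $W\lesssim\tilde a(x)e^{-c|y|/\ell(x)}$.

(i) We have $\iint W\lesssim\int\tilde a\ell\,dx$. The part of this integral outside $B$ is $O(t^{-1})$ by (C). In $B_j$ we have $|\theta'|\approx|x-\lambda_j|^{k_j}$, and (\ref{gamma}) holds with the integrand $\tilde a$. Summing over dyadic shells $|x-\lambda_j|\approx r$ and using $\gamma_j<k_j$, we bound this part by
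$$\sum_r r^{\gamma_j}\min\big(r,\,h_j^{k_j+1}r^{-k_j}\big)\lesssim h_j^{1+\gamma_j}.$$

(ii) Decrease $m>1$, if necessary, so that $\tilde a\in L^m_{loc}$, and fix $0<s<1-1/m$. For $\zeta=x_1+iy_1$ and $\mu\in\{s,1\}$ we have
$$|z-\zeta|\ge|x-x_1|^{\mu}|y-y_1|^{1-\mu},\qquad \int_\R e^{-c|y_1|/\ell}\,|y-y_1|^{\mu-1}\,dy_1\lesssim\ell^{\mu}.$$
Take $\mu=1$ when $|x-x_1|\ge1$ and $\mu=s$ otherwise. The integral in (ii) is then at most a constant times
$$(\tilde a\ell)*K_1+(\tilde a\ell^s)*K_2,\qquad K_1=|x|^{-1}1_{\{|x|\ge1\}},\quad K_2=|x|^{-s}1_{\{|x|<1\}}.$$
The first term is $O(\eta)$ in $L^2$ and uniformly, because $K_1\in L^2\cap L^\infty$. For the second, note that $\ell\le1$ and $\ell\to0$ pointwise. By dominated convergence, $\tilde a\ell^s$ is the sum of a function tending to $0$ in $L^m$ and one tending to $0$ in $L^2$. Since $K_2\in L^1\cap L^{m/(m-1)}$ and $m\le2$, Young's inequality gives the claim.

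(iii) By the same estimate and H\"older's inequality, the region $|x-x_1|<r$ contributes $o(1)$ to the integral in (ii) as $r\to0$, uniformly in $z$. So $Tf$ is a uniform limit of convolutions of $f\in L^1$ with bounded continuous kernels.
\end{proof}

\begin{proposition}[Correction of an approximate solution]\label{correct}
Suppose that for each large $t$ there is a continuous matrix function $Y$ on $\C\setminus\R$ with the following properties.

(a) $Y$ is bounded and $\sup_{y\ne0}\|Y(\cdot+iy)-I\|_{L^2(\R)}<\infty$. Moreover $Y$ is diagonal for $|y|>1$, and $Y\to I$ as $|y|\to\infty$.

(b) $Y$ has non-tangential boundary values, with $Y_+=Y_-J$ a.e.

(c) $\dbar Y=EY$ on $\C\setminus\R$, where
\begin{equation}\label{Ebound}
|E|\lesssim h1_B+W .
\end{equation}
Then for large $t$ the RHP has exactly one solution, the limits (\ref{potentials}) exist, and
$$u=-\frac1\pi\iint E_{12}+O(\eta),\qquad v=-\frac1\pi\iint E_{21}+O(\eta).$$
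\end{proposition}

\begin{proof}
By Lemma~\ref{area}, the operator $R\mapsto T(RE)$ acts on bounded continuous matrix functions on $\C$, with norm at most $\frac12$ for large $t$. The Neumann series gives a continuous solution of
$$R=I-T(RE),\qquad |R|\le2,\qquad |R-I|\lesssim\Phi_t(x)+\frac{h}{1+|x|}.$$
Put $M=RY$. Off $\R$ we have $\dbar M=-REY+REY=0$, so $M$ is analytic and bounded. The $L^2$ norms of $M-I=(R-I)Y+(Y-I)$ on horizontal lines are bounded, so $M_\pm-I\in H_2(\C_\pm)$. Since $R$ is continuous, $M$ has jump $J$.

Since $\det J=1$, the functions $\det M_\pm-1\in H_2(\C_\pm)$ have equal boundary values. Hence $\det M=1$, and $M^{-1}-I$ is bounded and lies in $H_2(\C_\pm)$. If $\widetilde M$ is any solution, then $\widetilde MM^{-1}-I$ lies in $H_2(\C_\pm)$ and has no jump. Therefore $\widetilde M=M$.

The support of $E$ lies in the strip $|y|\le1$. For $\zeta$ in this strip, $z/(z-\zeta)$ tends boundedly to $1$ as $z\to\infty$ non-tangentially. Together with (a), this shows that the limits (\ref{potentials}) exist and that
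\begin{equation}\label{exact}
u=-\frac1\pi\iint(RE)_{12},\qquad v=-\frac1\pi\iint(RE)_{21}.
\end{equation}
Finally, $\iint_B|R-I|\lesssim\iint|E|\lesssim h+\eta$ by Fubini's theorem. So
$$\iint|R-I|\,|E|\lesssim h(h+\eta)+\iint W\lesssim\eta,$$
and we may replace $R$ by $I$ in (\ref{exact}).
\end{proof}

\section{A non-analytic factorization of the jump matrix}\label{factorsection}

\subsection{Extension of the phase}
In $\theta'=g\Pi$ we continue the polynomial analytically and keep $g$ constant on vertical lines. That is, we define
\begin{equation}\label{Theta}
\Theta(z)=\theta(x)+g(x)\int_x^z\Pi(\zeta)\,d\zeta .
\end{equation}
Fix $c_0\in(0,1)$ with $(1+c_0)^{k_1+\dots+k_N}\le\frac32$, and let $\Omega=\{z:0<|y|\le c_0\rho(x)\}$.

\begin{lemma}\label{phase}
On $\Omega$ we have
$$\frac{\operatorname{Im}\Theta(z)}{y\theta'(x)}\ge\frac12,\qquad |\dbar\Theta(z)|\le\Big|\frac{g'(x)}{g(x)}\Big|\,|y\theta'(x)| .$$
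\end{lemma}

\begin{proof}
For $|s|\le c_0\rho(x)$, the ratio $\Pi(x+is)/\Pi(x)=\prod_j\big(1+\frac{is}{x-\lambda_j}\big)^{k_j}$ is within $\frac12$ of $1$. Hence
$$|\Theta(z)-\theta(x)-iy\theta'(x)|\le\tfrac12|y\theta'(x)|,$$
which gives the first claim. Next, $\partial_x\Theta=g'(x)\int_x^z\Pi+g(x)\Pi(z)$ and $\partial_y\Theta=ig(x)\Pi(z)$. Thus $\dbar\Theta=\frac{g'(x)}{2g(x)}(\Theta(z)-\theta(x))$, which gives the second.
\end{proof}

\subsection{The matrix $G$}\label{Gsection}
Let
$$\Delta=1+pq1_{D_-},\qquad \delta=\exp C(\ln\Delta).$$
By (B), $\ln\Delta$ is real and lies in $L^2\cap L^\infty$. The real part of $C(\ln\Delta)$ is $\pm\frac12$ times the Poisson integral of $\ln\Delta$, so $\delta^{\pm1}$ are bounded. Consequently $|\delta^{\pm1}-1|\lesssim|C(\ln\Delta)|$, and these functions belong to $H_2$ of both half planes and tend to $0$ as $|y|\to\infty$. Also $\delta_+=\delta_-\Delta$.

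Fix a smooth $\kappa:[0,\infty]\to[0,1]$ that equals $1$ on $[0,c_0/2]$ and $0$ on $[c_0,\infty]$, and put $\chi(z)=\kappa(|y|/\rho(x))$. On $\Omega$ define
$$Z(z)=\frac{\sgn y}{\Delta(x)}\times
\begin{cases}
\begin{pmatrix}0&0\\ q(x)e^{it\Theta(z)}&0\end{pmatrix}&\text{if }y\theta'(x)>0,\\[3ex]
\begin{pmatrix}0&p(x)e^{-it\Theta(z)}\\0&0\end{pmatrix}&\text{if }y\theta'(x)<0.
\end{cases}$$
With $\chi Z=0$ outside $\Omega$, we obtain a continuous function on $\C\setminus\R$,
$$G=\delta^{\sigma_3}(I+\chi Z).$$

\begin{lemma}\label{Glemma}
$G$ has properties (a) and (b) of Proposition~\ref{correct}, and $\dbar G=FG$ with
\begin{equation}\label{F}
F=\delta^{\sigma_3}Z\delta^{-\sigma_3}\,\dbar\chi+O(W).
\end{equation}
Outside the discs $|z-\lambda_j|<r_0/2$ we have $F=O(W)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{phase}, on $\Omega$ we have
$$|Z|\lesssim(|p(x)|+|q(x)|)e^{-t|y\theta'|/2},\qquad
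|\dbar Z|\lesssim a(x)(1+t|y\theta'|)e^{-t|y\theta'|/2}\lesssim W.$$
The first bound and the properties of $\delta$ give (a). Since $Z^2=0$, we have $G_-^{-1}G_+=(I-Z_-)\Delta^{\sigma_3}(I+Z_+)$. On $D_+$ and $D_-$ respectively, this product is
$$\begin{pmatrix}1&pe^{-it\theta}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\qe^{it\theta}&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ \frac q\Delta e^{it\theta}&1\end{pmatrix}\Delta^{\sigma_3}\begin{pmatrix}1&\frac p\Delta e^{-it\theta}\\0&1\end{pmatrix}.$$
Both equal $J$, which proves (b). By triangularity $\dbar(\chi Z)Z=0$, so $F=\delta^{\sigma_3}\dbar(\chi Z)\delta^{-\sigma_3}$, and (\ref{F}) follows from the bound on $\dbar Z$. Finally $|\dbar\chi|\lesssim1/\rho(x)$, and $\rho(x)\gtrsim1$ on the part of $\Omega$ outside the discs $|z-\lambda_j|<r_0/2$.
\end{proof}

\subsection{The model factorization}\label{G0section}
A \emph{model} consists of an integer $k\ge1$, a real $b\ne0$, and constants $p_0,q_0\in\C$ with $1+p_0q_0>0$. The model at $\lambda_j$ is $(k_j,b_j,p(\lambda_j),q(\lambda_j))$. We define $J_0,\Delta_0,\chi_0,Z_0$ by the formulas above, using $p_0,q_0$, the phase $\theta_0(x)=bx^{k+1}$, $t=1$ and $\rho(x)=|x|$. Now $g$ is constant, so (\ref{Theta}) is the entire function $bz^{k+1}$. We assume $(1+c_0)^k\le\frac32$, as is true at each $\lambda_j$, so that Lemma~\ref{phase} still applies.

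Let $\nu=-\frac1{2\pi}\ln(1+p_0q_0)$. Let $e_\pm=1$ if $\theta_0'(\pm1)<0$ and $e_\pm=0$ otherwise, and let $\epsilon=e_--e_+$. For the model at $\lambda_j$ we have $\nu=\nu_j$ and $\epsilon=\epsilon_j$. In place of $\delta$ we use
$$\delta_0(z)=\exp\big(i\nu[e_-\ln z-e_+\ln(-z)]\big).$$
Then $\delta_0^{\pm1}$ are bounded, $\delta_{0+}=\delta_{0-}\Delta_0$ on $\R\setminus\{0\}$, and
\begin{equation}\label{scaling}
\delta_0(rz)=r^{i\epsilon\nu}\delta_0(z)\quad(r>0),\qquad \overline{\delta_0(\overline z)}=\delta_0(z)^{-1}.
\end{equation}
Put $G_0=\delta_0^{\sigma_3}(I+\chi_0Z_0)$. As in Lemma~\ref{Glemma}, $G_0$ is bounded, has determinant $1$, and has jump $J_0$ on $\R\setminus\{0\}$. Since $\dbar Z_0=0$,
\begin{equation}\label{F0}
\dbar G_0=F_0G_0,\qquad F_0=\delta_0^{\sigma_3}Z_0\delta_0^{-\sigma_3}\,\dbar\chi_0=O\big(|z|^{-1}e^{-c|z|^{k+1}}\big).
\end{equation}
For the last bound we used that $|y|\approx|x|$ on the support of $\dbar\chi_0$.

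\subsection{Approximation of $\delta$}

\begin{lemma}\label{deltalemma}
Let $\delta_0$ belong to the model at $\lambda_j$. There is a real number $\omega_j$ such that, as $z\to0$ non-tangentially,
$$C(\ln\Delta)(\lambda_j+z)=i\omega_j+i\nu_j[e_-\ln z-e_+\ln(-z)]+O(|z|^{\gamma_j}).$$
In particular $\delta(\lambda_j+z)=e^{i\omega_j}\delta_0(z)+O(|z|^{\gamma_j})$. Formula (\ref{omega}) holds as stated in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Assume $\lambda_j=0$, and let $f=\ln\Delta-1_{[-1,1]}\ln\Delta_0$. Direct integration gives
$$C(1_{[-1,1]}\ln\Delta_0)(z)=i\nu_j[e_-\ln z-e_+\ln(-z)]+O(|z|).$$
The function $f$ is real and lies in $L^2\cap L^\infty$. Since $\theta'$ and $\theta_0'$ have the same sign near $0$, (\ref{gamma}) gives $|f(s)|\lesssim|s|^{\gamma_j}$. Put $\omega_j=-\frac1{2\pi}\int f(s)\,ds/s$. In a non-tangential sector $|s-z|\gtrsim|s|+|z|$, and so
$$|Cf(z)-i\omega_j|\lesssim|z|\int_\R\frac{|s|^{\gamma_j-1}}{|s|+|z|}\,ds\lesssim|z|^{\gamma_j}.$$

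Now integrate by parts to get $\omega_j=\frac1{2\pi}\int\ln|s|\,df(s)$. The measure $df$ consists of $1_{D_-}d\ln(1+pq)$, masses $2\pi\epsilon_l\nu_l$ at the points $\lambda_l$ with $l\ne j$, and masses at $\pm1$, where $\ln|s|=0$. Since $f\in L^2$, the boundary terms $f(s)\ln|s|$ tend to $0$ along some sequences $s\to\pm\infty$. This proves (\ref{omega}) whenever the integral there converges. If $x\ln(1+pq)\in L^2$, then $sf(s)^2$ has an integrable derivative near infinity and is therefore bounded. So the boundary terms tend to $0$ and the integral converges.
\end{proof}

\section{Reduction to model cases}\label{reductionsection}

The following proposition is all we need to know about the models. It is proved in Section~\ref{modelsection}, which depends only on Section~\ref{G0section}.

\begin{proposition}\label{model}
For every model there is a unique bounded analytic matrix function $\Psi$ on $\C\setminus\R$, continuous up to $\R$ from each side, such that $\Psi_+=\Psi_-J_0$ and $\Psi\delta_0^{-\sigma_3}\to I$ as $z\to\infty$ along the imaginary axis. It satisfies $\det\Psi=1$ and
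\begin{equation}\label{expansion}
\Psi G_0^{-1}=I+A/z+O(|z|^{-2})\qquad\text{uniformly as }z\to\infty .
\end{equation}
Here $A_{12}=p_0U$ and $A_{21}=-q_0\overline U$, where $U$ depends only on $k$, $b$ and $p_0q_0$.
\end{proposition}

\subsection{Comparison with the model}
Take the model at $\lambda_j$, write $A_j,U_j$ for its constants, and set
\begin{align*}
n_j(z)&=e^{-i\tau_j\sigma_3/2}\,(\Psi G_0^{-1})\Big(\frac{z-\lambda_j}{h_j}\Big)\,e^{i\tau_j\sigma_3/2},\\
F_j(z)&=h_j^{-1}e^{-i\tau_j\sigma_3/2}\,F_0\Big(\frac{z-\lambda_j}{h_j}\Big)\,e^{i\tau_j\sigma_3/2}.
\end{align*}
The jumps of $\Psi$ and $G_0$ cancel, so $n_j$ is continuous on $\C\setminus\{\lambda_j\}$. It is bounded uniformly in $t$, has determinant $1$, and satisfies $\dbar n_j=-n_jF_j$ off $\R$. By (\ref{expansion}),
\begin{equation}\label{nj}
n_j=I+\frac{h_j}{z-\lambda_j}\,e^{-i\tau_j\sigma_3/2}A_je^{i\tau_j\sigma_3/2}+O(h_j^2),\qquad|z-\lambda_j|\ge r_0/2 .
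\end{equation}

\begin{lemma}\label{compare}
$F-F_j=O(W)$ on $B_j$.
\end{lemma}

\begin{proof}
Assume $\lambda_j=0$ and write $k,b,\gamma,\omega$ without the index. On $B_j$ we have $\chi=\chi_0$. By (\ref{F}) and (\ref{F0}), it suffices to compare $\delta^{\sigma_3}Z\delta^{-\sigma_3}\dbar\chi$ with $F_j$ on the support of $\dbar\chi$. There $|y|\approx|x|$, $|y\theta'(x)|\approx|x|^{k+1}$ and $|\dbar\chi|\lesssim1/|x|$.

Suppose that $y\theta'(x)>0$. Only the $21$ entries are nonzero. By (\ref{scaling}) and the definition of $\tau_j$, they equal $(\sgn y)\dbar\chi$ times
\begin{equation}\label{two}
\delta(z)^{-2}\cdot\frac{q(x)}{\Delta(x)}\cdot e^{it\Theta(z)}
\quad\text{and}\quad
\big(e^{i\omega}\delta_0(z)\big)^{-2}\cdot\frac{q_0}{\Delta_0(x)}\cdot e^{it(\theta(0)+bz^{k+1})}.
\end{equation}
The first factors are bounded and differ by $O(|x|^\gamma)$, by Lemma~\ref{deltalemma}. The same is true of the second factors, by (\ref{gamma}). Both exponentials are at most $e^{-ct|x|^{k+1}}$ in modulus, by Lemma~\ref{phase}. Moreover $\Theta(z)-\theta(0)$ is the integral of
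$$g(\operatorname{Re}\zeta)\Pi(\zeta)=(k+1)b\zeta^k+O(|x|^{k+\gamma})$$
along the segments from $0$ to $x$ and from $x$ to $z$. So the two exponents differ by $O(t|x|^{k+1+\gamma})$. As $|e^{w}-e^{w'}|\le|w-w'|\max(|e^w|,|e^{w'}|)$, the two products in (\ref{two}) differ by at most a constant times
$$|x|^\gamma\big(1+t|x|^{k+1}\big)e^{-ct|x|^{k+1}}\lesssim|x|^\gamma e^{-ct|x|^{k+1}/2}.$$
Multiplying by $|\dbar\chi|$ gives $O(W)$, with a smaller $c$. If $y\theta'(x)<0$, the same argument applies to the $12$ entries, with $p$ in place of $q$ and with the first and third factors inverted.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Choose $\phi_j\in C_c^\infty(B_j)$ equal to $1$ for $|z-\lambda_j|\le r_0/2$, and define
$$Y=PG,\qquad P=I+\sum_j\phi_j\,(n_j-I).$$
For $|z-\lambda_j|\le r_0/2$ we have $P=n_j$. Outside these discs $P=I+O(h)$, by (\ref{nj}). So $P^{\pm1}$ are uniformly bounded for large $t$. Since $P$ is continuous away from the stationary points and equals $I$ outside $B$, the matrix $Y$ inherits (a) and (b) from $G$.

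We have $\dbar Y=EY$ with $EP=\dbar P+PF$. Using $\dbar n_j=-n_jF_j$, we get
$$EP=\sum_j(n_j-I)\,\dbar\phi_j+\sum_j\phi_jn_j(F-F_j)+\Big(1-\sum_j\phi_j\Big)F .$$
The last two terms are $O(W)$, by Lemmas~\ref{compare} and \ref{Glemma}. By (\ref{nj}) it follows that
$$E=\sum_jh_j\,e^{-i\tau_j\sigma_3/2}A_je^{i\tau_j\sigma_3/2}\,\frac{\dbar\phi_j}{z-\lambda_j}+O(h^21_B+W).$$
Thus (\ref{Ebound}) holds, and Proposition~\ref{correct} gives unique solvability for large $t$. Since
$$-\frac1\pi\iint\frac{\dbar\phi_j}{z-\lambda_j}=(T\dbar\phi_j)(\lambda_j)=\phi_j(\lambda_j)=1,$$
it also gives
$$u=\sum_jh_je^{-i\tau_j}p(\lambda_j)U_j+O(\eta),\qquad v=-\sum_jh_je^{i\tau_j}q(\lambda_j)\overline{U_j}+O(\eta).$$
For $N\ge1$ this is (ii). For $N=0$ the sums are empty and $\eta=t^{-1}$, which is the bound in (i). \qed

\subsection{Faster decay without stationary points}
It remains to justify the second sentence of Theorem~\ref{main}(i).

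\begin{proposition}\label{faster}
Assume (A) and (B) with $N=0$. Let $\theta,p,q\in C^{2n+1}$ for some $n\ge1$, and put
$$w=1+\frac1{|\theta'|}+\sum_{l=2}^{2n+1}|\theta^{(l)}|,\qquad a_n=\sum_{l=0}^{2n+1}\big(|p^{(l)}|+|q^{(l)}|\big).$$
If $w^{3n+3}a_n\in L^1\cap L^\infty$, then $u(t),v(t)=O(t^{-n-1})$.
\end{proposition}

\begin{proof}
Here $\rho=1$ and $\Theta=\theta(x)+iy\theta'(x)$. The nonzero entry of $Z$ is $(\sgn y)f_0(x)e^{\pm it\Theta}$, where $f_0$ is $q/\Delta$ or $p/\Delta$. Replace $f_0(x)$ by $\sum_{l=0}^{2n}f_l(x)y^l$, where
$$f_{-1}=0,\qquad i(l+1)f_{l+1}=\pm t\theta''f_{l-1}-f_l' .$$
By induction, $f_l$ is a linear combination of products of one derivative of $f_0$ and at most $l/2$ derivatives of $t\theta''$ (derivatives of order zero included). So the new $G$ still satisfies (a), and its boundary values are unchanged. The recursion gives
$$2\dbar\Big(e^{\pm it\Theta}\sum_{l=0}^{2n}f_ly^l\Big)=e^{\pm it\Theta}\Big[(f_{2n}'\mp t\theta''f_{2n-1})y^{2n}\mp t\theta''f_{2n}y^{2n+1}\Big].$$
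Since $|y|\approx1$ on the support of $\dbar\chi$, we obtain
$$|F|\lesssim w^{n+1}a_n\,t^n|y|^{2n}(1+t|y|)e^{-t|y\theta'|}\lesssim t^{-n}w^{3n+2}a_n\,e^{-t|y\theta'|/2}.$$
The function $w^{3n+2}a_n$ is bounded and has the integrability required of $a$ in (C). So Section~\ref{dbarsection} applies to $Y=G$ with this function in place of $a$. Now (\ref{exact}) gives $|u|+|v|\lesssim\iint|F|\lesssim t^{-n-1}$.
\end{proof}

\section{Model Riemann-Hilbert problems}\label{modelsection}

In this section we prove Proposition~\ref{model}.

\subsection{Existence and uniqueness}
The jump $J_0$ has the analytic, but in general unbounded, solution
$$G_*=\begin{pmatrix}1&0\\q_0e^{ibz^{k+1}}&1\end{pmatrix}\ \text{ on }\C_+,\qquad
G_*=\begin{pmatrix}1&-p_0e^{-ibz^{k+1}}\\0&1\end{pmatrix}\ \text{ on }\C_- .$$
The matrix $G_0G_*^{-1}$ has no jump on $\R\setminus\{0\}$, and it is analytic near this set because $\chi_0=1$ there. So it is a smooth map from $\C\setminus\{0\}$ to $SL_2(\C)$. This group is simply connected. Hence there is a smooth map $S:\C\to SL_2(\C)$ that agrees with $G_0G_*^{-1}$ for $|z|\ge1$.

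Let $\widetilde F=(\dbar S)S^{-1}$. It is smooth and equals $F_0$ for $|z|>1$, so it decays exponentially by (\ref{F0}). For bounded continuous matrix functions $f$ with $|f|\le1$, the functions $T(f\widetilde F)$ are equicontinuous and uniformly $O(1/(1+|z|))$. By the Arzel\`a-Ascoli theorem, $f\mapsto T(f\widetilde F)$ is a compact operator on the space of bounded continuous matrix functions. We claim that the equation
\begin{equation}\label{fredholm}
f+T(f\widetilde F)=I
\end{equation}
has a solution. By the Fredholm alternative, it suffices to show that $f+T(f\widetilde F)=0$ implies $f=0$.

For such $f$ we have $\dbar f=-f\widetilde F$, so $fS$ is entire. Thus $\psi=fSG_*$ is analytic off $\R$, continuous up to $\R$ from each side, and $\psi_+=\psi_-J_0$. For $|z|\ge1$ we have $\psi=fG_0=O(1/|z|)$. Let $Q=\operatorname{diag}(1,d)$ with $d>0$. Cauchy's theorem, applied to $\psi(z)Q\psi(\overline z)^*$ in $\C_+$, gives
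\begin{equation}\label{vanish}
\int_\R\psi_-\,J_0Q\,\psi_-^*\,dx=0 .
\end{equation}
The Hermitian part of $J_0Q$ has the positive diagonal entries $1+p_0q_0$ and $d$, and its determinant is
$$d(1+p_0q_0)-\tfrac14|dp_0+\overline{q_0}|^2 .$$
If $p_0q_0\ne0$, take $d=|q_0/p_0|$. Then $|dp_0+\overline{q_0}|^2=2d(|p_0q_0|+p_0q_0)$, and the determinant equals $d\min(1,1+p_0q_0)>0$. If $q_0=0$ it is positive for small $d$, and if $p_0=0$ it is positive for large $d$. In every case the Hermitian part is positive definite for a suitable $d$. Adding (\ref{vanish}) to its adjoint, we find $\psi_-=0$. So the entire function $fS$ vanishes on $\R$, and $f=0$. This proves the claim.

Now let $f$ solve (\ref{fredholm}), and put $\Psi=fSG_*$. Again $fS$ is entire, so $\Psi$ is analytic off $\R$, continuous up to $\R$ from each side, and has jump $J_0$. For $|z|\ge1$ we have $\Psi=fG_0$, so $\Psi$ is bounded. Inserting $\frac1{z-\zeta}=\frac1z+\frac{\zeta}{z(z-\zeta)}$ in (\ref{fredholm}) gives (\ref{expansion}), with $A=-\frac1\pi\iint f\widetilde F$. The function $\det\Psi=\det(fS)$ is entire and tends to $1$, so it equals $1$. On the imaginary axis $G_0=\delta_0^{\sigma_3}$, so there
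\begin{equation}\label{axis}
\Psi\delta_0^{-\sigma_3}=I+A/z+O(|z|^{-2}).
\end{equation}

If $\widetilde\Psi$ is another solution, then $\widetilde\Psi\Psi^{-1}$ is entire and bounded, and tends to $I$ along the imaginary axis. Hence $\widetilde\Psi=\Psi$. In particular, (\ref{axis}) shows that $A$ depends only on the model, and not on the choice of $\kappa$ or $S$.

\subsection{The model potentials}
Fix $k$ and $b$, and write $A=A(p_0,q_0)$. For $s\in\C\setminus\{0\}$, the matrix $s^{\sigma_3}\Psi s^{-\sigma_3}$ solves the model problem with data $(s^2p_0,s^{-2}q_0)$. The matrix $(\Psi(\overline z)^*)^{-1}$ has jump $J_0^*$ and, by (\ref{scaling}), the correct normalization. So it solves the model problem with data $(\overline{q_0},\overline{p_0})$. Uniqueness and (\ref{axis}) give
$$A_{12}(s^2p_0,s^{-2}q_0)=s^2A_{12}(p_0,q_0),\qquad A(\overline{q_0},\overline{p_0})=-A(p_0,q_0)^* .$$
Let $U=A_{12}(1,p_0q_0)$. If $p_0\ne0$, the first identity gives $A_{12}(p_0,q_0)=p_0U$. If $p_0=0$, then $\delta_0=1$ and the second column of $\Psi$ is bounded and has no jump. It is therefore constant, and $A_{12}=0=p_0U$. Since $p_0q_0$ is real, the second identity now gives
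$$A_{21}(p_0,q_0)=-\overline{A_{12}(\overline{q_0},\overline{p_0})}=-q_0\overline U .$$
This completes the proof of Proposition~\ref{model}, and with it the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BC} R. Beals and R. R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. \textbf{37} (1984), 39--90.

\bibitem{CIK} T. Claeys, A. Its and I. Krasovsky, \emph{Higher order analogues of the Tracy-Widom distribution and the Painlev\'e II hierarchy}, arXiv:0901.2473.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, \emph{Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory}, Comm. Pure Appl. Math. \textbf{52} (1999), 1335--1425.

\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

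\bibitem{DM} M. Dieng and K. T.-R. McLaughlin, \emph{Long-time asymptotics for the NLS equation via $\dbar$ methods}, arXiv:0805.2807.

\bibitem{DMM} M. Dieng, K. T.-R. McLaughlin and P. D. Miller, \emph{Dispersive asymptotics for linear and integrable equations by the $\dbar$ steepest descent method}, arXiv:1809.01222.

\bibitem{Do} Y. Do, \emph{A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems}, Int. Math. Res. Not. IMRN (2011), no.~12, 2650--2765; arXiv:0910.2533. Numbering refers to the arXiv version.

\bibitem{DG} Y. Do and P. T. Gressman, \emph{An operator van der Corput estimate arising from oscillatory Riemann-Hilbert problems}, arXiv:1308.1367.

\bibitem{Its} A. R. Its, \emph{Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations}, Soviet Math. Dokl. \textbf{24} (1981), 452--456.

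\bibitem{MM1} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, arXiv:math/0406484.

\bibitem{MM2} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\dbar$ steepest descent method for orthogonal polynomials on the real line with varying weights}, arXiv:0805.1980.

\bibitem{V} G. G. Varzugin, \emph{Asymptotics of oscillatory Riemann-Hilbert problems}, J. Math. Phys. \textbf{37} (1996), 5869--5892.

\bibitem{WM} F. Wang and W.-X. Ma, \emph{A $\dbar$-steepest descent method for oscillatory Riemann-Hilbert problems}, arXiv:2011.14205.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, \emph{Asymptotic behavior of nonlinear wave systems integrated by the inverse scattering method}, Soviet Phys. JETP \textbf{44} (1976), 106--112.

\bibitem{Z} X. Zhou, \emph{The Riemann-Hilbert problem and inverse scattering}, SIAM J. Math. Anal. \textbf{20} (1989), 966--986.

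\end{thebibliography}

\end{document}
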